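\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Problem}{\textsc{ApproxPlanarTwoSpin}}

\title{A short proof of inapproximability\\ for planar two-state spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Jerrum and McQuillan proved that, unless $\NP=\RP$, there is no
fully polynomial randomised approximation scheme for the partition function
of the hard-core model with activity $\lambda\geq312$ on planar graphs of
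maximum degree~$4$. Their theorem also covers a region of neighbouring
two-state spin systems. We give a short proof for the whole region. It uses
their lattice gadget, but it needs no rate of decay of correlations, and it
never computes a probability associated with the gadget. As a by-product, the
reduction is deterministic and the parameters may be arbitrary real numbers
in the region.
\end{abstract}

\section{Introduction}

A two-state spin system is specified by non-negative parameters $\beta$,
$\gamma$ and~$\lambda$. A \emph{configuration} on a graph~$G$ is a map
$\sigma\colon V(G)\to\{0,1\}$, and $\sigma(v)$ is the \emph{spin} of~$v$.
Adjacent spins interact through the matrix
$$A=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},$$
whose rows and columns are indexed by $0$ and~$1$. The \emph{weight}
of~$\sigma$ and the \emph{partition function} of~$G$ are
$$w_G(\sigma)=\prod_{v\in V(G)}\lambda^{\sigma(v)}
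\prod_{uv\in E(G)}A(\sigma(u),\sigma(v)),
\qquad Z(G)=\sum_\sigma w_G(\sigma).$$
The \emph{Gibbs distribution} gives~$\sigma$ probability $w_G(\sigma)/Z(G)$.
The choice $\beta=1$, $\gamma=0$ is the \emph{hard-core model}, in which
$Z(G)$ is a weighted count of independent sets. This paper concerns the
difficulty of approximating $Z(G)$ when $G$ is planar and has small degree.

\subsection{Previous work}

Without planarity, the complexity of the hard-core model on graphs of maximum
degree~$\Delta$ changes at the uniqueness threshold of the $\Delta$-regular
tree. Weitz~\cite{Weitz} gave an approximation scheme below the threshold.
Hardness above it is due to Sly~\cite{Sly}, Sly and Sun~\cite{SS}, and
Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}. These reductions use a
gadget that has two phases, and a set of terminals whose spins are almost
independent once the phase is known. The gadgets are built from random
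regular graphs, and are not planar.

Goldberg, Jerrum and McQuillan~\cite{GJM} showed that a cylindrical piece of
the square lattice can serve as a planar gadget. They deduced that there is
no fully polynomial randomised approximation scheme (FPRAS) on planar graphs
of maximum degree~$4$, unless $\NP=\RP$, for the parameters described
in~\eqref{eq:cond} below. Their proof classifies the contours of a
configuration and constructs a canonical separating boundary around each
terminal. It then shows that the distribution of a terminal's spin converges
exponentially fast as the boundary recedes. The limiting probabilities are
approximated by an algorithm for graphs of small treewidth, and the errors
are followed through the reduction.

Recently, Guo and Zhang~\cite{GZ} gave an FPRAS for the hard-core model on all
planar graphs when $\lambda$ is a small constant. They also proved hardness on
planar graphs for two-state systems with $\beta,\gamma<1$, apart from an
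exactly solvable case. That range is disjoint from~\eqref{eq:cond}, and for
large activity they refer to~\cite{GJM}. We know of no proof of the theorem
of~\cite{GJM} other than the original one.

\subsection{Our contribution}

We reprove the main theorem of~\cite{GJM} for its full range of parameters.
Three changes remove most of the work.

First, \emph{the pigeonhole principle replaces the convergence estimate}. The
probability that a terminal disagrees with a ground state imposed at
distance~$r$ is monotone in~$r$. So there is a wide interval of radii, of
polynomial size, on which it hardly changes. This determines the distribution
of the terminals only up to a constant factor, but that is enough. The total
error from $n$ gadgets is $e^{O(n)}$, and the reduction has a gap of
$e^{\Omega(n^2)}$.

Second, \emph{no separating boundary is constructed}. We reveal spins from the
outside in, continuing wherever we meet a defect, and the terminals are
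exactly independent given what has been revealed. The only contours that we
need are minimal edge cuts, and one lemma bounds the probability of any of
them, with or without boundary conditions.

Third, \emph{the oracle calibrates the reduction}. The logarithm of the
partition function that we construct is, up to a small error, a linear function of
the order and the independence number of the input graph. We do not compute
its two coefficients. We eliminate them by also running the reduction on $K_4$
and on the cube.

Much of the framework comes from~\cite{GJM}: the cylinder, the exponents
$\frac14$ and~$\frac38$, the use of the FKG inequality, the count of contours
that leads to the constant $0.238$, and the way in which gadgets are joined.
The shift in Lemma~\ref{lem:peierls} is Dobrushin's version~\cite{Dob} of the
Peierls argument, which is also used in~\cite{Borgs,GJM}. Revealing a cluster
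from the outside is a standard technique in percolation (see~\cite{GHM}), and
the row-and-column argument in Lemma~\ref{lem:clusters} is folklore. No result
of~\cite{GJM} is assumed.

\section{Preliminaries and statement of results}

Throughout, $\rho=0.238$, and $\beta$, $\gamma$ and $\lambda$ are fixed real
numbers with
\begin{equation}\label{eq:cond}
\lambda\geq1,\qquad \beta\geq1>\gamma\geq0,\qquad \beta\gamma<1,\qquad
\beta\lambda^{-1/4}\leq\rho,\qquad \gamma\lambda^{3/8}\leq\rho.
\end{equation}
Constants implicit in asymptotic notation depend only on these parameters. An
FPRAS for~$Z$ is a randomised algorithm that, given $G$ and $\eps\in(0,1)$,
runs in time polynomial in $|V(G)|$ and $1/\eps$ and, with probability at
least~$\frac34$, returns a number within a factor $e^\eps$ of $Z(G)$. We show
that the following weaker task is already hard.

\begin{description}
\item[\it Name] $\Problem(\beta,\gamma,\lambda)$.
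\item[\it Instance] A planar graph $G$ in which every vertex has at most four
neighbours.
\item[\it Output] A rational number between $Z(G)/2$ and $2Z(G)$.
\end{description}

\begin{theorem}\label{thm:main}
For all real $\beta$, $\gamma$ and $\lambda$ satisfying~\eqref{eq:cond}, the
problem $\Problem(\beta,\gamma,\lambda)$ is $\NP$-hard under deterministic
polynomial-time Turing reductions. Unless $\NP=\RP$, there is no FPRAS for $Z$
on planar graphs of maximum degree at most~$4$.
\end{theorem}

The second sentence is \cite[Theorem~1]{GJM}, without the hypothesis that the
parameters are efficiently approximable. Since $312^{-1/4}<\rho$, it includes
the following case.

\begin{corollary}
Unless $\NP=\RP$, the hard-core partition function with activity
$\lambda\geq312$ has no FPRAS on planar graphs of maximum degree at most~$4$.
\end{corollary}

We use four standard facts.
\begin{itemize}
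\item Computing the independence number $\alpha(G)$ of a cubic planar graph is
$\NP$-hard~\cite{Mohar}.
\item If $\NP\subseteq\BPP$ then $\NP=\RP$~\cite{Ko}.
\item If the vertices of a connected plane graph are partitioned into two
non-empty connected sets, then the edges between the sets are dual to the
edges of a cycle in the dual graph \cite[Section~4.6]{Diestel}. (A set of
vertices is \emph{connected} if it induces a connected subgraph.)
\item The FKG inequality~\cite{FKG} (see also \cite[Chapter~6]{AS}). Draw a
subset of a finite set with probability proportional to a non-negative
weight~$\omega$ satisfying
$\omega(S)\omega(S')\leq\omega(S\cap S')\omega(S\cup S')$ for all $S$
and~$S'$. If the event $\mathcal A$ is closed under taking supersets and the
event $\mathcal B$ is closed under taking subsets, then
$\Pr(\mathcal A\cap\mathcal B)\leq\Pr(\mathcal A)\Pr(\mathcal B)$.
\end{itemize}

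\section{The gadget}

For an integer $k\geq2$, put $D=k^4$ and $d=2(k+1)D+3$. The gadget $C_k$ has
vertex set
$$V=(\mathbb Z/2kd\,\mathbb Z)\times\{0,\ldots,d\},$$
and $(x,y)$ is adjacent to $(x\pm1,y)$ and, where they exist, to $(x,y\pm1)$.
Its \emph{rows} (fixed~$y$) are cycles and its \emph{columns} (fixed~$x$) are
paths. Draw the rows as concentric circles, with row~$0$ bounding the outer
face and row~$d$ bounding the inner face. All other faces are squares. We
write $\bsigma$ for a sample from the Gibbs distribution on~$C_k$, and
$B(t,r)$ for the set of vertices at graph distance at most~$r$ from~$t$.

\subsection{Ground states, terminals and idealised distributions}

The two \emph{ground states} are $g_s(x,y)=(x+y+s)\bmod2$, for $s\in\{0,1\}$.
They are interchanged by the rotation $\theta(x,y)=(x+1,y)$. An
\emph{$s$-defect} of a configuration is a vertex at which it differs
from~$g_s$.

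The set $T$ of \emph{terminals} consists of the vertices $t_j=(jd,0)$, for
$0\leq j<2k$. They have degree~$3$. We call $t_j$ \emph{even} or \emph{odd}
according to the parity of~$j$. As $d$ is odd, $g_s$ gives spin~$s$ to the
even terminals and spin $1-s$ to the odd ones.

For a terminal~$t$, a radius $1\leq r\leq(k+1)D$ and a ground state with
$g_s(t)=i$, let
$$\eps_i(r)=\Pr\bigl(\bsigma(t)\neq i\bigm|
\text{$\bsigma$ agrees with $g_s$ outside $B(t,r)$}\bigr).$$
Only the edges meeting $B(t,r)$ affect this probability, and they form the
same graph as in the half-plane lattice. So $\eps_i(r)$ depends only on $i$
and~$r$, and by taking $k$ large it is defined for every $r\geq1$.

\begin{lemma}\label{lem:eps}
For $i\in\{0,1\}$ we have
$0<\eps_i(1)\leq\eps_i(2)\leq\cdots\leq0.495$.
\end{lemma}

Let $\pi_{i,r}$ be the distribution of a spin that equals $i$ with probability
$1-\eps_i(r)$. For a \emph{phase} $s\in\{0,1\}$, define the idealised
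distribution on configurations $\tau\colon T\to\{0,1\}$ by
$$\mu_{s,r}(\tau)=\prod_{t\in T}\pi_{g_s(t),r}(\tau(t)).$$

\begin{proposition}\label{prop:gadget}
For every sufficiently large $k$ there is an integer $r\geq k$ such that,
uniformly over all $\tau\colon T\to\{0,1\}$,
$$\Pr(\bsigma|_T=\tau)=\Theta\bigl(\mu_{0,r}(\tau)+\mu_{1,r}(\tau)\bigr).$$
\end{proposition}

The rest of this section proves Lemma~\ref{lem:eps} and
Proposition~\ref{prop:gadget}, which are all that the reduction uses.

\subsection{The weight of a set of defects}

Let $\bX$ be the set of $0$-defects of~$\bsigma$, so that $V\setminus\bX$ is
its set of $1$-defects. For $S\subseteq V$, let $\partial S$ be the set of
\emph{ordered} pairs $(u,v)$ of adjacent vertices with $u\in S$ and
$v\notin S$.

We share out each factor of $\lambda$ among the edges. Put
$\kappa_{uv}=\frac38$ if the edge $uv$ lies within row~$0$ or within row~$d$,
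and $\kappa_{uv}=\frac14$ otherwise. These numbers sum to~$1$ at every vertex,
so $w_{C_k}(\sigma)$ is proportional to
$$\prod_{uv\in E(C_k)}A(\sigma(u),\sigma(v))\,
\lambda^{\kappa_{uv}(\sigma(u)+\sigma(v)-1)}.$$
An edge whose ends have different spins contributes~$1$. The remaining edges
are those that join a $0$-defect~$u$ to a vertex~$v$ that is not a $0$-defect,
and both ends of such an edge have spin $g_0(v)$. Hence $\Pr(\bX=X)$ is
proportional to
$$\omega(X)=\prod_{(u,v)\in\partial X}\omega(u,v),\qquad\text{where}\quad
\omega(u,v)=\begin{cases}
\beta\lambda^{-\kappa_{uv}}&\text{if $g_0(v)=0$},\\
\gamma\lambda^{\kappa_{uv}}&\text{if $g_0(v)=1$}.
\end{cases}$$
By~\eqref{eq:cond}, $0\leq\omega(u,v)\leq\rho$. Also
$\omega(\theta u,\theta v)=\omega(v,u)$, which gives
\begin{equation}\label{eq:shift}
\omega(\theta S)=\omega(V\setminus S).
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:mult}
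\omega(S\cup S')=\omega(S)\,\omega(S')\quad
\text{if $S$ and $S'$ are disjoint and no edge joins them.}
\end{equation}

For $U\subseteq V$, write $\Pr_U$ for probability conditioned on
$\bX\subseteq U$. This makes sense because $\omega(\emptyset)=1$. Any pair
$(u,v)$ occurs at least as many times in $\partial S$ and $\partial S'$
together as in $\partial(S\cap S')$ and $\partial(S\cup S')$ together. Since
$\omega(u,v)\leq1$, the weight $\omega$ satisfies the hypothesis of the FKG
inequality. Applying it under $\Pr_{U'}$ to the events $t\in\bX$ and
$\bX\subseteq U$, we obtain
\begin{equation}\label{eq:mono}
\Pr\nolimits_U(t\in\bX)\leq\Pr\nolimits_{U'}(t\in\bX)
\quad\text{whenever $U\subseteq U'$.}
\end{equation}

\subsection{Contours}

The next lemma is our only Peierls estimate.

\begin{lemma}\label{lem:peierls}
If $S\subseteq U\subseteq V$ then
$\Pr_U(\partial S\subseteq\partial\bX)\leq\rho^{|\partial S|}$.
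\end{lemma}

\begin{proof}
Consider $X\subseteq U$ with $\partial S\subseteq\partial X$, and put
$P=S\setminus X$ and $Q=X\setminus S$. No edge between $S$ and $V\setminus S$
has an end in $P$ or~$Q$. So all neighbours of~$P$ lie in~$S$, and all
neighbours of~$Q$ lie outside~$S$. It follows that the pairs of $\partial X$
with one end, two ends and no end in~$S$ form the sets $\partial S$,
$\partial(V\setminus P)$ and $\partial Q$, respectively. Moreover,
$\theta P\subseteq S$, since $\theta$ moves each vertex to a neighbour. By
\eqref{eq:shift} and~\eqref{eq:mult},
$$\omega(X)=\omega(S)\,\omega(V\setminus P)\,\omega(Q)
=\omega(S)\,\omega(\theta P\cup Q).$$
The set $\theta P\cup Q$ is contained in~$U$. It determines $X$, because its
parts inside and outside~$S$ are $\theta P$ and~$Q$. Summing over~$X$ shows
that the probability is at most $\omega(S)\leq\rho^{|\partial S|}$.
\end{proof}

Call $\partial S$ a \emph{contour} if $S$ and $V\setminus S$ are both
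non-empty and connected. Its \emph{length} is $|\partial S|$. The edges of a
contour are dual to a cycle, which visits each face at most once.

\begin{lemma}\label{lem:fill}
Let $Y$ be a connected component of a set $X\subseteq V$, and let $Y'$ be a
non-empty connected set disjoint from~$Y$. Then there is a contour
$\partial S\subseteq\partial X$ with $Y\subseteq S\subseteq V\setminus Y'$.
\end{lemma}

\begin{proof}
Let $V\setminus S$ be the component of $V\setminus Y$ that contains~$Y'$.
Every other component of $V\setminus Y$ is adjacent to~$Y$, so $S$ is
connected. Finally, $\partial S\subseteq\partial Y\subseteq\partial X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eps}]
Take a terminal $t$ with $g_0(t)=i$, and put $U=B(t,r)$. Then
$\eps_i(r)=\Pr_U(t\in\bX)$, which is non-decreasing in~$r$
by~\eqref{eq:mono}. Consider the configuration with spin $1-i$ at~$t$,
spin~$0$ at the neighbours of~$t$, and the spins of $g_0$ elsewhere. It has no
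two adjacent ones, so its weight is positive and $\eps_i(1)>0$.

Suppose that $t\in\bX\subseteq U$. The set $V\setminus U$ is connected, so
Lemma~\ref{lem:fill} gives a contour $\partial S\subseteq\partial\bX$ with
$t\in S\subseteq U$. We count the possible contours of length~$\ell$. Row~$0$
meets both $S$ and its complement, and the dual cycle visits the outer face
only once. Hence exactly two edges of row~$0$ are cut, and $S$ meets this row
in an interval containing~$t$. Row~$d$ is disjoint from~$S$, so each column
through the interval also contains a cut edge. Thus the interval has at most
$\ell-2$ vertices, and there are at most $\ell-2$ choices for the cut edge at
its left end. Follow the dual cycle from the outer face across this edge. It
visits only squares until it returns, so there are at most three choices for
each of the next $\ell-2$ edges, and the last edge is forced. By
Lemma~\ref{lem:peierls},
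$$\eps_i(r)\leq\sum_{\ell\geq3}(\ell-2)3^{\ell-2}\rho^\ell
=\frac{3\rho^3}{(1-3\rho)^2}<0.495.\qedhere$$
\end{proof}

\subsection{Large clusters of both kinds rarely coexist}

\begin{lemma}\label{lem:clusters}
The probability that both $\bX$ and $V\setminus\bX$ contain a connected set of
at least $D$ vertices is at most $e^{-\Omega(k^2)}$, for large~$k$.
\end{lemma}

\begin{proof}
If they do, Lemma~\ref{lem:fill} gives a contour
$\partial S\subseteq\partial\bX$ with at least $D=k^4$ vertices on each side.
We claim that its length is at least~$k^2$. If not, then fewer than $k^2$ rows
and fewer than $k^2$ columns contain a cut edge. Since every row meets every
column, the uncut rows and the uncut columns all lie on the same side. Each
vertex on the other side is then in a cut row and a cut column. There are
fewer than $k^4$ such vertices, a contradiction.

A contour is specified by choosing one of its pairs, in at most $4|V|$ ways,
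and then following the dual cycle. There are at most three ways to leave a
square and at most $|V|$ ways to leave each of the two other faces. So there
are at most $4|V|^3\,3^\ell$ contours of length~$\ell$. By
Lemma~\ref{lem:peierls} with $U=V$, the probability in question is at most
$4|V|^3\sum_{\ell\geq k^2}(3\rho)^\ell$. This suffices, as $3\rho<1$ and $|V|$
is polynomial in~$k$.
\end{proof}

\subsection{The terminals are independent once the outside is revealed}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
By Lemma~\ref{lem:eps}, the functions $\eps_0$ and $\eps_1$ are
non-decreasing and their sum lies in $[0,1]$. By the pigeonhole principle,
there is an $r\in\{D,2D,\ldots,kD\}$ such that, with $R=r+D$,
\begin{equation}\label{eq:pigeon}
\eps_i(R)-\eps_i(r)\leq1/k\qquad\text{for $i=0,1$.}
\end{equation}
Since $d\geq2R+3$, the balls $B(t,R)$ for $t\in T$ are disjoint, and no edge
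joins two of them.

For $s\in\{0,1\}$, consider the following process. Reveal the spins of all
vertices outside these balls. Then, for as long as some revealed $s$-defect
has an unrevealed neighbour, reveal the spin of that neighbour. Let $\calE_s$
be the event that no vertex of any smaller ball $B(t,r)$ is revealed.

If $\calE_s$ fails, then some path runs from outside $B(t,R)$ into $B(t,r)$,
for some terminal~$t$, and all its vertices except perhaps the last are
$s$-defects. This gives a connected set of at least $D$ such defects. By
Lemma~\ref{lem:clusters}, the probability $\eta$ that $\calE_0$ and $\calE_1$
both fail is at most $e^{-\Omega(k^2)}$. The rotation $\theta^d$ permutes the
terminals and interchanges the ground states. Hence
$\Pr(\calE_0)=\Pr(\calE_1)\geq(1-\eta)/2\geq\frac13$ for large~$k$.

Take $s=0$, and condition on any outcome of the process for which $\calE_0$
holds. The process looks only at revealed spins, so this amounts to
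conditioning on the values of those spins. The unrevealed vertices form a set
$U=\bigcup_{t\in T}U_t$ with $B(t,r)\subseteq U_t\subseteq B(t,R)$. Every
revealed vertex adjacent to~$U$ agrees with~$g_0$, or the process would not
have stopped. So $\bX\cap U$ has the distribution given by $\Pr_U$, and
by~\eqref{eq:mult} the sets $\bX\cap U_t$ are independent, with distributions
given by $\Pr_{U_t}$. Thus the spins of the terminals are independent. By
\eqref{eq:mono}, terminal~$t$ is a $0$-defect with probability between
$\eps_i(r)$ and $\eps_i(R)$, where $i=g_0(t)$.

Each $\pi_{i,r}$ gives each spin probability at least the constant
$\eps_*=\min(\eps_0(1),\eps_1(1))>0$. By~\eqref{eq:pigeon}, the conditional
probability that $\bsigma|_T=\tau$ therefore lies between
$$\Bigl(1-\frac1{\eps_*k}\Bigr)^{2k}\mu_{0,r}(\tau)\quad\text{and}\quad
\Bigl(1+\frac1{\eps_*k}\Bigr)^{2k}\mu_{0,r}(\tau)$$
for large~$k$, so it is $\Theta(\mu_{0,r}(\tau))$. Averaging over the
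outcomes, and using symmetry for $s=1$, gives
$$\Pr(\bsigma|_T=\tau\text{ and }\calE_s)=\Theta(\mu_{s,r}(\tau))
\qquad\text{for $s=0,1$.}$$
Now $\Pr(\bsigma|_T=\tau)$ is at least the larger of these two probabilities,
and at most their sum plus~$\eta$. The proposition follows, because
$\eta\leq\eps_*^{2k}\leq\mu_{0,r}(\tau)$ for large~$k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Links and bristles}

As in~\cite{GJM}, we add two kinds of edges to a collection of gadgets. A
\emph{link} joins even terminals of two different gadgets. A \emph{bristle}
joins an odd terminal to a new vertex of degree~$1$. Under the idealised
distributions, the expected weight of a link between gadgets in phases $s$
and~$s'$, and that of a bristle on a gadget in phase~$s$, are
$$M_r(s,s')=\sum_{i,j}\pi_{s,r}(i)\,A(i,j)\,\pi_{s',r}(j),\qquad
W_r(s)=\sum_{i,j}\pi_{1-s,r}(i)\,A(i,j)\,\lambda^j.$$
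We also allow $r=\infty$, using the limits $\eps_i(\infty)\in(0,\frac12)$
provided by Lemma~\ref{lem:eps}. These quantities are positive and $M_r$ is
symmetric, so there are unique reals $a_r$, $b_r$ and~$c_r$ with
\begin{equation}\label{eq:abc}
M_r(s,s')=M_r(0,0)\,e^{-a_r(s+s')-b_rss'},\qquad W_r(s)=W_r(0)\,e^{c_rs}.
\end{equation}
Spin~$1$ is more likely under $\pi_{1,r}$ than under $\pi_{0,r}$. So
$a_r\geq0$, because $A(1,j)\leq A(0,j)$ for both~$j$, and $c_r>0$, because
$1+\gamma\lambda<\beta+\lambda$. Also $b_r>0$, because
$$\det M_r=(1-\eps_0(r)-\eps_1(r))^2(\beta\gamma-1)<0.$$
We can therefore fix positive integers $m_1$ and $m_2$ with
$3a_\infty<(m_1/m_2)\,c_\infty<3a_\infty+b_\infty$. Put
$f_r=m_1c_r-3m_2a_r$. By continuity, there is a constant $\delta>0$ such that
\begin{equation}\label{eq:f}
\delta\leq f_r\leq m_2b_r\qquad\text{for all sufficiently large $r$.}
\end{equation}
The integers $m_1$ and $m_2$ are built into the reduction.

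Given a cubic planar graph~$H$ and a positive integer~$N$, let
$k=(m_1+3m_2)N$, and construct a graph $J(H,N)$ as follows. Embed $H$ in the
plane and replace each vertex by a small copy of~$C_k$. Allocate to the three
edges at that vertex, in their cyclic order, three disjoint blocks of $m_2N$
consecutive even terminals. Replace each edge of~$H$ by $m_2N$ non-crossing
links that match up its two blocks. Finally, attach bristles to $m_1N$ odd
terminals of each copy. The terminals lie on the outer faces of the gadgets,
and each gains at most one edge. So $J(H,N)$ is planar and has maximum
degree~$4$. It can be built in time polynomial in $|V(H)|$ and~$N$.

\begin{lemma}\label{lem:linear}
For every sufficiently large $N$ there are reals $L$ and $F\geq\delta N$ such
that, for every cubic planar graph~$H$,
$$\log Z(J(H,N))=L\,|V(H)|+F\,\alpha(H)+O(|V(H)|).$$
\end{lemma}

\begin{proof}
Let $n=|V(H)|$, and take $r\geq k$ from Proposition~\ref{prop:gadget}. It does
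not depend on~$H$. Summing over the spins at the free ends of the bristles, we
see that $Z(J(H,N))/Z(C_k)^n$ is the expectation of
$$\prod_{\text{links }tt'}A(\sigma(t),\sigma(t'))
\prod_{\text{$t$ with a bristle}}\bigl(A(\sigma(t),0)+\lambda A(\sigma(t),1)\bigr)$$
when $\sigma$ is drawn from the Gibbs distribution independently on each
gadget. This product is non-negative and involves only terminals. By
Proposition~\ref{prop:gadget}, replacing the distribution of the terminals of
each gadget by the measure $\mu_{0,r}+\mu_{1,r}$ changes the expectation by a
factor $e^{O(n)}$. Expand the result according to the phase $s_v$ chosen for
each $v\in V(H)$. Given the phases, the terminals are independent, and no
terminal occurs in two factors. Thus
$$Z(J(H,N))=e^{O(n)}\,Z(C_k)^n\sum_{s\in\{0,1\}^{V(H)}}\;
\prod_{uv\in E(H)}M_r(s_u,s_v)^{m_2N}\prod_{v\in V(H)}W_r(s_v)^{m_1N}.$$
Identify $s$ with the set $I=\{v: s_v=1\}$, and let $h(I)$ be the number of
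edges of~$H$ inside~$I$. Define $L$ by
$e^L=Z(C_k)\,M_r(0,0)^{3m_2N/2}\,W_r(0)^{m_1N}$. Since $H$ is cubic,
\eqref{eq:abc} gives
$$Z(J(H,N))=e^{Ln+O(n)}\sum_{I\subseteq V(H)}
\exp\bigl(N(f_r|I|-m_2b_r\,h(I))\bigr).$$
Every set $I$ contains an independent set of size at least $|I|-h(I)$. So,
by~\eqref{eq:f},
$$f_r|I|-m_2b_r\,h(I)\leq f_r\,(|I|-h(I))\leq f_r\,\alpha(H),$$
with equality when $I$ is a maximum independent set. The sum has $2^n$ terms,
so the lemma holds with $F=Nf_r$.
\end{proof}

\subsection{Recovering the independence number}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a cubic planar graph on $n$ vertices, and put $N=n^2$. We use two
further cubic planar graphs: $K_4$, with four vertices and independence
number~$1$, and the cube~$Q_3$, with eight vertices and independence
number~$4$. For each $H\in\{G,K_4,Q_3\}$, one call to an oracle for
$\Problem(\beta,\gamma,\lambda)$ yields an integer
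$z(H)=\log Z(J(H,N))+O(1)$. By Lemma~\ref{lem:linear},
$$4z(G)-n\,z(K_4)=F\,(4\alpha(G)-n)+O(n),\qquad z(Q_3)-2z(K_4)=2F+O(1).$$
As $F\geq\delta n^2$, it follows that
$$\alpha(G)=\frac n4+\frac{4z(G)-n\,z(K_4)}{2z(Q_3)-4z(K_4)}+O(1/n).$$
Once $n$ exceeds a constant, rounding to the nearest integer gives
$\alpha(G)$. Smaller instances are solved by exhaustive search. This proves
$\NP$-hardness.

Given an FPRAS, we can answer each of the three calls with error probability
at most $\frac1{12}$, by taking the median of a constant number of runs with
$\eps=\frac12$. Then $\NP\subseteq\BPP$, and so $\NP=\RP$.
\end{proof}

\end{document}
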